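\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cantor}{2^\omega}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DCR}{\mathsf{DC}_{\mathbb{R}}}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\let\term\textbf

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of part 1 of Martin's Conjecture for
order-preserving and measure-preserving functions}}
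\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Part 1 of Martin's Conjecture predicts that a definable function on the Turing degrees is either constant on a cone or above the identity on a cone. Lutz and Siskind confirmed this for order-preserving functions and for measure-preserving functions. We give a short, self-contained proof of both theorems in $\ZF+\AD$. It uses the determinacy of one game, a cross between the perfect set game and the game in Martin's cone theorem. The measure-preserving case can be read off from this game. The order-preserving case needs one further lemma, which codes a given real into three points of a perfect set. For a Borel function the game is Borel, so the same proof gives both theorems for Borel functions in $\ZF$.
\end{abstract}

\section{Introduction}

Martin's Conjecture asserts that, under determinacy, the only functions on the Turing degrees are the obvious ones, provided that we identify functions which agree on a cone. Its first part says that any such function is constant on a cone or above the identity on a cone. Steel~\cite{steel} and Slaman and Steel~\cite{ss} settled the conjecture for uniformly invariant functions, and the latter paper also handles regressive functions. Lutz and Siskind~\cite{ls} then proved part 1 for order-preserving functions and for a class which they named the measure-preserving functions.

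The purpose of this paper is to give a simpler proof of the two theorems of Lutz and Siskind. The proof has two ingredients.
\begin{itemize}
\item \textbf{A game} (section~\ref{sec:game}). A winning strategy for player 1 shows that $f(x)$ computes $x$, on a cone, with the help of the strategy. A winning strategy for player 2 computes all the information that $x$ and $f(x)$ have in common. The measure-preserving theorem follows in a few lines (section~\ref{sec:mp}).
\item \textbf{A coding lemma} (section~\ref{sec:op}). When $f$ is order-preserving, this lemma shows that some value of $f$ computes player 1's strategy, so that the help is unnecessary.
\end{itemize}
The only outside fact used in these sections is that $\AD$ implies countable choice for sets of reals. In the remainder of the introduction we state the theorems, compare our proof with earlier ones and fix notation.

\subsection{Statement of the theorems}

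By a \term{real} we mean an element of $\Cantor$. A property holds \term{on a cone} if there is a real $b$ such that it holds of every $x\geq_T b$.

\begin{definition}
A function $f\colon\Cantor\to\Cantor$ is \term{Turing-invariant} if $x\equiv_T y$ implies $f(x)\equiv_T f(y)$. Such a function is
\begin{itemize}
\item \term{order-preserving} if $x\leq_T y$ implies $f(x)\leq_T f(y)$;
\item \term{measure-preserving} if, for each real $a$, we have $f(x)\geq_T a$ on a cone;
\item \term{constant on a cone} if, for some real $a$, we have $f(x)\equiv_T a$ on a cone;
\item \term{above the identity on a cone} if $f(x)\geq_T x$ on a cone.
\end{itemize}
\end{definition}

\begin{theorem}[$\ZF+\AD$]\label{thm:mp}
Every Turing-invariant, measure-preserving function $f\colon\Cantor\to\Cantor$ is above the identity on a cone.
\end{theorem}

\begin{theorem}[$\ZF+\AD$]\label{thm:op}
Every order-preserving function $f\colon\Cantor\to\Cantor$ is constant on a cone or above the identity on a cone.
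\end{theorem}

These are Theorems 3.7 and 4.8 of~\cite{ls}, where they are stated in $\ZF+\AD+\DCR$. Section 4.3 of that paper shows that the second does not need the dependent choice principle $\DCR$. Our proof does not use it for either.

\subsection{Prior work}

\subsubsection*{Earlier proofs}

Lutz and Siskind prove Theorem~\ref{thm:mp} by constructing a computable injection which lies below $f$ on a pointed perfect tree. This takes Martin's pointed perfect tree theorem, lemmas for uniformizing, thinning and inverting on such trees, and either uniformization for sets of reals or an ordinal invariant built from $x\mapsto\omega_1^x$ using $\DCR$. For Theorem~\ref{thm:op} they add the perfect set theorem and a theorem on coding into four points of a perfect set~\cite[Theorem 4.3]{ls}. Their second proof of Theorem~\ref{thm:op}, based on an idea of Kihara, replaces the appeal to Theorem~\ref{thm:mp} by a dichotomy theorem of Carroy.

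Yu~\cite{yu} has derived Theorem~\ref{thm:op} from countable choice for reals, the perfect set property and continuous uniformization on a comeager set. He replaces the four-point coding theorem by two applications of the coding lemma of Groszek and Slaman~\cite[Lemma 2.2]{gs}, linked by theorems of Martin and Jockusch on high degrees. His argument also applies in the Solovay model, which ours does not.

A third route uses measure theory. Building on Steifer's proof that Turing equivalence is not universal~\cite{steifer}, Kjos-Hanssen proved a Lebesgue measure version of part 1 of the conjecture; see the account by Liu~\cite{liu}. From it Liu obtains a dichotomy for Borel functions~\cite[Theorem 1.9]{liu} which is stronger than the one in section~\ref{sec:game} and which implies the Borel cases of both theorems. These results go further than ours, but they rest on a considerably harder probabilistic decoding argument.

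Here the game replaces all of the machinery of pointed trees, uniformization and ordinal invariants, and it also supplies the perfect set. The coding is a single recursion, proved from scratch and applied once.

\subsubsection*{Where the ideas come from}

The game combines Davis's perfect set game~\cite{davis} with the winning condition from Martin's cone theorem~\cite{martin68}, and the proof of Lemma~\ref{lem:two} is an effective form of Davis's argument. Games whose payoff refers to $f(x)$ are familiar from~\cite{steel,ss}. An unfolded perfect set game, without Martin's condition, appears in~\cite[section 4.3]{ls}.

Lemma~\ref{lem:coding} is a streamlined variant of~\cite[Theorem 4.3]{ls}, with three points instead of four and an extra hypothesis which comes for free in our setting. The idea of recovering an index from a length and a running time is due to Lutz and Siskind, as is the plan of showing that $f$ eventually computes the fixed parameter. Coding a bit by turning left or right comes from Groszek and Slaman~\cite{gs}, and an earlier coding by three interleaved reals is due to Veli\v{c}kovi\'c and Woodin~\cite{vw}. What we add is a cyclic arrangement in which all the steps are alike and each step does three jobs at once.

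\subsection{Notation and conventions}

\begin{itemize}
\item $\Phi_e(c)$ is the partial function computed by the $e^{\text{th}}$ program with oracle $c$, and $c'$ is the Turing jump of $c$.
\item For distinct reals $a$ and $b$, $\Delta(a,b)$ is the least $k$ such that $a(k)\neq b(k)$.
\item $\AD$ is the assertion that in every two-player game of length $\omega$, with perfect information and moves from a fixed countable set, one player has a winning strategy. We identify strategies with reals in the usual computable way.
\item $\AD$ implies that every countable family of nonempty sets of reals has a choice function~\cite[Chapter 33]{jech}. Results with no theory indicated are proved in $\ZF$.
\end{itemize}

\section{A Game for Part 1 of Martin's Conjecture}\label{sec:game}

Fix a Turing-invariant function $f\colon\Cantor\to\Cantor$. In the game $G_f$, player 2 plays a real $w$ and player 1 hides its bits inside a real $a$. At the same time, player 1 must produce a real $x$ which is large enough to compute $w$ and for which $f(x)$ computes $a$.

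\medskip\noindent\textbf{The rules.}
On turn $n$, player 1 plays a finite, possibly empty, binary string $s_n$ together with a bit $x(n)$. Player 2 answers with a bit $w(n)$.
\[
\begin{array}{c|ccccc}
\text{player 1} & s_0,\,x(0) & & s_1,\,x(1) & & \cdots\\ \hline
\text{player 2} & & w(0) & & w(1) & \cdots
\end{array}
\]
A play determines three reals: $x$, $w$ and
\[
a=s_0\cat w(0)\cat s_1\cat w(1)\cat\cdots.
\]

\noindent\textbf{The winning condition.}
Player 1 wins if and only if
\[
w\leq_T x\qquad\text{and}\qquad a\leq_T f(x).
\]

When a strategy $\tau$ for player 1 has been fixed, we write $x_w$ and $a_w$ for the reals $x$ and $a$ which result from playing $w$ against $\tau$.

\begin{lemma}\label{lem:one}
If $\tau$ is a winning strategy for player 1 in $G_f$, then $w\leq_T f(w)\oplus\tau$ for every $w\geq_T\tau$.
\end{lemma}

\begin{proof}
Given $\tau$ and $w\uh n$, we can find $s_0,\ldots,s_n$, and therefore the position in $a_w$ at which $w(n)$ is written. Thus $w\leq_T a_w\oplus\tau$.

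Now let $w\geq_T\tau$. The whole play is computable from $w$, so $x_w\leq_T w$. Since $\tau$ wins, $w\leq_T x_w$ and $a_w\leq_T f(x_w)$. By Turing invariance $f(x_w)\equiv_T f(w)$, so $a_w\leq_T f(w)$ and the lemma follows.
\end{proof}

For the other player, the point is that player 1 can steer the play onto any real $a$ which the opposing strategy does not compute, while remaining free to choose $x$.

\begin{lemma}\label{lem:two}
If $\sigma$ is a winning strategy for player 2 in $G_f$ and $x\geq_T\sigma$, then every real which is computable from both $x$ and $f(x)$ is computable from $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $a\leq_T x$ and $a\nleq_T\sigma$. We will show that $a\nleq_T f(x)$ by building a play against $\sigma$ which produces the given reals $x$ and $a$.

Assume that $n$ turns have been played and that the string built so far is $a\uh k$. For $m\geq k$, let $r_m$ be the answer that $\sigma$ would give if player 1 now played the string $a(k)\cdots a(m-1)$ and the bit $x(n)$. With the current position and the bit $x(n)$ held fixed, $r_m$ is computable from $\sigma$ and $a\uh m$, uniformly in $m$. If we had $r_m\neq a(m)$ for all $m\geq k$, then the recursion $a(m)=1-r_m$ would compute $a$ from $\sigma$. So there is a least $m\geq k$ with $r_m=a(m)$. Player 1 makes the corresponding move, and after $\sigma$ answers, the string built is $a\uh(m+1)$.

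The resulting infinite play produces $x$ and $a$, and it is computable from $\sigma\oplus a\oplus x\equiv_T x$. In particular, player 2's real $w$ satisfies $w\leq_T x$. Since player 1 loses this play, $a\nleq_T f(x)$.
\end{proof}

\section{Part 1 of Martin's Conjecture for Measure-Preserving Functions}\label{sec:mp}

A measure-preserving function eventually computes whichever real we like. We use this once for each player.

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
Suppose player 2 has a winning strategy $\sigma$ in $G_f$. As $f$ is measure-preserving, there is some $x\geq_T\sigma'$ with $f(x)\geq_T\sigma'$. Lemma~\ref{lem:two} then gives $\sigma'\leq_T\sigma$, which is impossible.

So by $\AD$, player 1 has a winning strategy $\tau$. On a cone we have both $w\geq_T\tau$ and $f(w)\geq_T\tau$. On that cone, Lemma~\ref{lem:one} gives $w\leq_T f(w)\oplus\tau\equiv_T f(w)$.
\end{proof}

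\section{Part 1 of Martin's Conjecture for Order-Preserving Functions}\label{sec:op}

We will use the same game for an order-preserving $f$. A win for player 2 easily makes $f$ constant on a cone. After a win for player 1, we need to find a value of $f$ which computes the strategy $\tau$. We will do so by coding $\tau$ into three of the reals $a_w$.

\subsection{Coding with three reals}

\begin{definition}
A nonempty set $B\subseteq\Cantor$ is \term{two-sided} if for all $b\in B$, $i\in\{0,1\}$ and $m\in\omega$, there is some $d\in B\smallsetminus\{b\}$ such that $\Delta(b,d)\geq m$ and $d(\Delta(b,d))=i$.
\end{definition}

That is, starting from any point of $B$, we can branch off to another point of $B$ as late as we like and in whichever direction we like.

\begin{lemma}\label{lem:coding}
Suppose $B$ is two-sided and $c$ computes each element of $B$, not necessarily uniformly. Then for every real $z$ there are $y_0,y_1,y_2$ in the closure of $B$ such that
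\[
z\leq_T c\oplus y_0\oplus y_1\oplus y_2.
\]
\end{lemma}

Here is the idea. Each of the three reals follows an element of $B$ for a while and then branches off to follow another, and they take turns doing so. The direction of the $n^{\text{th}}$ branching is $z(n)$. To see where this branching happens, we need a program for the element being left behind. Such a program can be found from a long enough initial segment and a long enough running time, and the positions of the two previous branchings supply these two numbers.

\begin{proof}
\textbf{Finding indices.}
For a binary string $s$ and a number $t$, let $E(s,t)$ be the least $e\leq t$ such that, on each input $k<|s|$, $\Phi_e(c)$ halts within $t$ steps with output $s(k)$. If there is no such $e$, let $E(s,t)=0$. The function $E$ is computable from $c$.

For $b\in B$, let $e(b)$ be the least $e$ with $\Phi_e(c)=b$. Let $L(b)$ be least such that, for each $e<e(b)$, $\Phi_e(c)$ diverges or disagrees with $b$ on some input below $L(b)$. Let $T(b,l)$ be the least $t\geq e(b)$ such that $\Phi_{e(b)}(c)$ halts within $t$ steps on all inputs below $l$. Then
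\begin{equation}\label{eq:index}
l\geq L(b)\ \text{ and }\ t\geq T(b,l)\quad\Longrightarrow\quad E(b\uh l,\,t)=e(b).
\end{equation}

\medskip\noindent\textbf{Coding.}
Take any $b_0,b_1,b_2\in B$ and set $l_{-1}=0$. At step $n\geq0$, use two-sidedness to pick $b_{n+3}\in B\smallsetminus\{b_n\}$ such that the number $l_n=\Delta(b_n,b_{n+3})$ satisfies
\begin{equation}\label{eq:step}
l_n>l_{n-1},\qquad l_n\geq L(b_{n+2}),\qquad l_n\geq T(b_{n+1},l_{n-1}),\qquad b_{n+3}(l_n)=z(n).
\end{equation}
The three lower bounds on $l_n$ involve only objects which are already defined. Taking the candidate with the least index avoids any use of choice.

Since the $l_n$ are strictly increasing, $y_n=\lim_k b_{n+3k}$ exists for every $n$ and lies in the closure of $B$. As $y_{n+3}=y_n$, this defines just three reals. Moreover, $b_{n+3},b_{n+6},\ldots$ all agree up to and including position $l_n$, so
\begin{equation}\label{eq:read}
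\Delta(y_n,b_n)=l_n\qquad\text{and}\qquad y_n(l_n)=z(n).
\end{equation}

\medskip\noindent\textbf{Decoding.}
Let $n\geq2$. By~\eqref{eq:step} we have $l_{n-2}\geq L(b_n)$ and $l_{n-1}\geq T(b_n,l_{n-2})$. By~\eqref{eq:read}, $y_n$ and $b_n$ agree below $l_{n-2}$. So~\eqref{eq:index} and~\eqref{eq:read} give
\[
e(b_n)=E(y_n\uh l_{n-2},\,l_{n-1})\qquad\text{and}\qquad l_n=\Delta\bigl(y_n,\Phi_{e(b_n)}(c)\bigr).
\]
Starting from the two numbers $l_0$ and $l_1$, these equations compute the sequence $\langle l_n\rangle_n$ from $c\oplus y_0\oplus y_1\oplus y_2$. Hence this oracle also computes $z(n)=y_n(l_n)$.
\end{proof}

\subsection{Proof of the theorem for order-preserving functions}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
By $\AD$, one of the players has a winning strategy in $G_f$.

\medskip\noindent\textbf{Case 1: player 1 has a winning strategy $\tau$.}
For every $w$ we have $x_w\leq_T\tau\oplus w$. Since $\tau$ wins and $f$ is order-preserving,
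\begin{equation}\label{eq:below}
a_w\leq_T f(x_w)\leq_T f(\tau\oplus w).
\end{equation}
Let $W$ be the set of computable reals with infinitely many $0$s and infinitely many $1$s, and let $B=\{a_w\mid w\in W\}$. We make three observations about $B$.
\begin{itemize}
\item By~\eqref{eq:below}, $f(\tau)$ computes each element of $B$.
\item $B$ is two-sided. Given $w\in W$, $i$ and $m$, pick $n\geq m$ with $w(n)\neq i$, and change this bit to $i$ to obtain $v\in W$. The plays of $w$ and $v$ against $\tau$ are identical until player 2 moves on turn $n$. So $a_w$ and $a_v$ first differ where that move is written. This position is at least $n$, and $a_v$ has value $i$ there.
\item Every point in the closure of $B$ has the form $a_w$, because the continuous map $w\mapsto a_w$ has compact range.
\end{itemize}
Apply Lemma~\ref{lem:coding} with $c=f(\tau)$ and $z=\tau$. We obtain reals $w_0,w_1,w_2$ such that
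\[
\tau\leq_T f(\tau)\oplus a_{w_0}\oplus a_{w_1}\oplus a_{w_2}.
\]
Let $w$ be any real which computes $\tau\oplus w_0\oplus w_1\oplus w_2$. By~\eqref{eq:below} and order preservation, $f(w)$ computes all four reals on the right, so it computes $\tau$. Lemma~\ref{lem:one} now gives $w\leq_T f(w)$. Thus $f$ is above the identity on a cone.

\medskip\noindent\textbf{Case 2: player 2 has a winning strategy $\sigma$.}
Given any real $y$, put $x=\sigma\oplus y\oplus f(y)$. Both $x$ and $f(x)$ compute $f(y)$, so $f(y)\leq_T\sigma$ by Lemma~\ref{lem:two}. Hence the range of $f$ is countable. By countable choice for reals, we may write it as $\{f(u_n)\mid n\in\omega\}$. Let $u=\bigoplus_n u_n$. If $x\geq_T u$, then for some $n$,
\[
f(x)=f(u_n)\leq_T f(u)\leq_T f(x).
\]
Thus $f$ is constant on a cone.
\end{proof}

\begin{remark}
A function which is above the identity on a cone is measure-preserving. So we also recover~\cite[Theorem 4.6]{ls}, that an order-preserving function is constant on a cone or measure-preserving.
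\end{remark}

\section{Generalizations}

We finish by checking that the proof covers the Borel, non-invariant and ideal-valued versions of the theorems considered in~\cite{ls}.

\subsection{Borel functions}

As usual in $\ZF$, Borel functions are taken to be given by Borel codes. The measure-preserving half of the next corollary is the subject of Question 2 of~\cite{ls}. It was obtained by Liu~\cite{liu}, in $\ZF$ with countable choice, through the measure-theoretic route described in the introduction.

\begin{corollary}
Theorems~\ref{thm:mp} and~\ref{thm:op}, restricted to Borel functions, are provable in $\ZF$.
\end{corollary}

\begin{proof}
If $f$ is Borel then so is the payoff set of $G_f$, since $\leq_T$ is Borel and $x$, $w$ and $a$ depend continuously on the play. Martin~\cite{martin75} proved in $\ZFC$ that every Borel game is determined, so the proofs above go through in $\ZFC$.

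To remove choice, let $r$ be a code for $f$. We use Shoenfield's theorem that $\Sigma^1_2$ statements with parameters in $L[r]$ are absolute between $L[r]$ and the universe. Turing invariance and order preservation are $\Pi^1_1(r)$. Being measure-preserving has the form $\forall a\,\varphi(a,r)$ with $\varphi$ a $\Sigma^1_2$ formula. So the hypotheses remain true in $L[r]$, which satisfies $\ZFC$. The conclusions therefore hold in $L[r]$, and since they are $\Sigma^1_2(r)$, they hold in the universe.
\end{proof}

\subsection{Non-invariant and ideal-valued functions}

Here a \term{Turing ideal} is a set of reals which is closed under $\oplus$ and closed downward under $\leq_T$. The following is~\cite[Theorem 6.7]{ls}, which is stated there with uniformization as an additional hypothesis.

\begin{proposition}[$\ZF+\AD$]
Suppose $\I$ assigns a Turing ideal to each real, and that for each real $a$ we have $a\in\I(x)$ on a cone. Then $x\in\I(x)$ on a cone.
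\end{proposition}

\begin{proof}
Let $\J(x)=\bigcap_{y\equiv_T x}\I(y)$. Then $\J$ satisfies the same hypotheses and depends only on the degree of $x$. Play the game of section~\ref{sec:game} with $a\in\J(x)$ in place of $a\leq_T f(x)$.

Given a strategy $\sigma$ for player 2, choose $x\geq_T\sigma'$ with $\sigma'\in\J(x)$. The play built in Lemma~\ref{lem:two} for this $x$ and $a=\sigma'$ defeats $\sigma$. So player 1 has a winning strategy $\tau$. As in Lemma~\ref{lem:one}, every $w\geq_T\tau$ satisfies $w\leq_T a_w\oplus\tau$ and $a_w\in\J(x_w)=\J(w)$. On a cone we also have $\tau\in\J(w)$, and then $w\in\J(w)\subseteq\I(w)$.
\end{proof}

Taking $\I(x)=\{a\mid a\leq_T f(x)\}$ shows that Turing invariance can be dropped from Theorem~\ref{thm:mp}, as in~\cite[Theorem 6.4]{ls}.

\section{Questions}

When a uniform list containing all the elements of $B$ is available, Groszek and Slaman~\cite{gs} code with two reals. In Lemma~\ref{lem:coding}, the third real makes room for a running time. We do not know whether it is needed.

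\begin{question}
Does Lemma~\ref{lem:coding} remain true with two points from the closure of $B$ instead of three?
\end{question}

\end{document}
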